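# Monotonic quantum corrections to the orbits of spinning particles around a black hole without Cauchy horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the quantum parameter $\zeta$ of the covariant black hole without Cauchy horizons changes the equatorial motion of a spinning particle. The Mathisson-Papapetrou-Dixon equations are treated exactly in both $\zeta$ and the spin $S$. For $|S|\le M/2$ and every allowed $\zeta$, we prove that the innermost stable circular orbit is unique, and that its radius, energy and angular momentum increase strictly with $\zeta$. We then prove that, at fixed energy and angular momentum, every bound orbit has a periastron that decreases, and an apastron and apsidal angle that increase, strictly with $\zeta$. The apsidal angle exceeds its Schwarzschild value by at least the factor $\exp[\zeta^4M^2/(3r_p^6)]$. This bound has the optimal order in the weak field, and near the separatrix the excess is unbounded. An exact example shows that the trend reverses at $S=\sqrt3M/2$. Finally, for arbitrary spins and masses, no arc along which both $r$ and $\phi$ vary is shared with the Schwarzschild black hole or the other two covariant models.

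## I. INTRODUCTION

Effective models inspired by loop quantum gravity aim to remove the black hole (BH) singularity, but keeping them generally covariant is difficult. Zhang, Lewandowski, Ma and Yang derived the covariance conditions in spherical symmetry and obtained three static solutions [1, 2], usually called BH-I, BH-II and BH-III. The last has no Cauchy horizon, and its exterior differs from the Schwarzschild geometry only at order $\zeta^4$.

Particle orbits are a natural probe of this difference. For geodesics of BH-III, Huang, Chen and Yang [3] and Sui and Wang [4] found numerically that the innermost stable circular orbit (ISCO) moves outward as $\zeta$ grows. Reference [3] also computed the accumulated dephasing of selected periodic orbits.

A body with spin obeys the Mathisson-Papapetrou-Dixon (MPD) equations [5]. Their equatorial reduction is known exactly in the Schwarzschild case [6, 7], and Witzany and Piovano integrated them in any static spherical metric to first order in the spin [8]. Spinning particles around BH-I and BH-II were studied in Refs. [9, 10]. Chen and Yang [11] treated BH-III numerically. At their sampled parameters, the effective potential fell and the ISCO quantities rose with $\zeta$. Their trajectories were almost indistinguishable from Schwarzschild ones, but differed from those of BH-I and BH-II for certain initial data. These computations leave open whether the trends hold for all orbits and spins, and how large the effect can become.

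Here we answer these questions analytically. Theorem 1 establishes the ISCO trends for all $|S|\le M/2$ and all allowed $\zeta$. Theorem 2, our main result, orders all bound trajectories by $\zeta$ and bounds their departure from the Schwarzschild case from below. This spin range contains the test-body regime, since a compact body of mass $m$ has $|S|\lesssim m\ll M$. We also show that the departure can be arbitrarily large for every $\zeta>0$, and that Theorem 2 fails at larger spin. To our knowledge, Theorems 1 and 2 were previously unproved even for $S=0$. Our argument is related in spirit to monotonicity proofs for periods and apsidal angles [12], which vary the energy in a fixed potential.

Section II derives the equations of motion and two lemmas on the radial potential. Section III treats the ISCO and the timelike condition, Sec. IV treats the trajectories, and Sec. V is a summary. We set $G=c=M=1$, restoring $M$ in the main statements.

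## II. EQUATIONS OF MOTION IN THE QUANTUM-CORRECTED SPACETIME

### A. The BH without Cauchy horizons

The asymptotically flat region of BH-III has the line element [2]

$$ds^2=-f\,dt^2+\frac{dr^2}{C^2f}+r^2d\Omega^2,\tag{2.1}$$

where, with $u=1/r$, $\epsilon=4\zeta^4$ and $y=\epsilon u^6$,

$$f=1-2uA,\qquad A=\frac{\arcsin\sqrt y}{\sqrt y},\qquad C=\sqrt{1-y}.\tag{2.2}$$

A horizon exists for $\zeta<(\pi^3/2)^{1/2}\approx3.94$, that is, for $\epsilon<\pi^6$. We assume this throughout. The exterior is an interval $0<u<u_h\le1/2$, which shrinks as $\epsilon$ grows.

A prime denotes $\partial_u$, and $\Theta=u\partial_u$. We write $[X]_n$ for the coefficient of $y^n$ in $X$. Then $A=\sum_{n\ge0}a_ny^n$ and $C=1-\sum_{n\ge1}b_ny^n$, with

$$a_n=\frac{1}{4^n(2n+1)}\binom{2n}{n},\qquad b_n=\frac{2n+1}{2n-1}\,a_n\le\frac1{2n}.$$

We also need

$$W=3-2AC,\qquad h=CW=3C-2(1-y)A.\tag{2.3}$$

Differentiation gives $\Theta C=-3y/C$, $\Theta f=-2uW/C$ and $\Theta W=6(A/C-1)$. Hence $W$ has nonnegative coefficients. Moreover, $0<h\le3C-2C^2\le9/8$.

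### B. Equations of motion

Let $mp^a$ be the momentum and $v^a$ the tangent to the worldline. The pole-dipole equations with the Tulczyjew condition are

$$m\frac{Dp^a}{d\tau}=-\frac12R^a{}_{bcd}v^bS^{cd},\qquad \frac{DS^{ab}}{d\tau}=m(p^av^b-p^bv^a),\qquad S^{ab}p_b=0.$$

As in Ref. [11], the orbit is equatorial and the spin is normal to its plane. Then $S^{ab}=mS\varepsilon^{abc}p_c$, where $\varepsilon$ is the volume form of the $(t,r,\phi)$ subspace.

Put $\mathcal E=-p_t$ and $\mathcal L=p_\phi$. The conserved energy and angular momentum per unit mass are

$$E=\mathcal E+Sw\mathcal L,\qquad J=\mathcal L+SC\mathcal E,\qquad w=\frac{C\,\partial_rf}{2r}=u^3W.\tag{2.4}$$

By reflection we take $J\ge0$, so that $S>0$ means aligned spin. The charges printed in Ref. [11] correspond to $S\to-S$. With $D=1-S^2Cw$, we have $D\mathcal E=E-SwJ$ and $D\mathcal L=J-SCE$. The mass shell gives $(p^r)^2=C^2R/D^2$, where

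$$R=(E-SwJ)^2-f\left[D^2+u^2(J-SCE)^2\right].\tag{2.5}$$

In the static orthonormal frame, label the $t,r,\phi$ directions by $0,1,2$. The curvature is diagonal. Let $K_a$ be the sectional curvature of the plane orthogonal to direction $a$, and set $(Kp)^a=K_ap^a$ without summation. The first MPD equation reads $Dp_a/d\tau=-S\varepsilon_{abc}v^b(Kp)^c$. Inserting it in the second gives $(p+S^2Kp)\wedge v=0$, so

$$v^a\propto(1+S^2K_a)p^a.\tag{2.6}$$

For any metric of the form (2.1), $K_2=-\frac12(C\partial_r)^2f$, $K_1=-Cw$ and $K_0=K_1-fC\,\partial_rC/r$. For BH-III,

$$K_0=-u^3h-3fyu^2,\qquad K_1=-u^3h,\qquad K_2=2u^3A(1+2y).$$

The trajectory equation is therefore

$$\left|\frac{d\phi}{du}\right|=\frac{|g|}{\sqrt R},\qquad g=\frac{(1+S^2K_2)(J/C-SE)}{D}.\tag{2.7}$$

### C. Effective potential

The effective potential $V_{\rm eff}$ is the larger root $E$ of $R=0$. A *bound orbit* has $0<E<1$ and oscillates between two simple zeros $u_a<u_p$ of $R$ in the exterior.

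Set $\sigma=SE$, $\ell=J-\sigma$ and $\xi=Ju$. Since $fC-uW=C-3u$, Eq. (2.5) becomes

$$\begin{aligned}R={}&E^2-f(1+J^2u^2)+2\sigma Ju^2(C-3u)+S^2J^2u^6W^2\\&-\sigma^2u^2(1-y)f+2S^2u^3fh-S^4u^6fh^2.\end{aligned}\tag{2.8}$$

We expand $R=R_0+\sum_{n\ge1}\epsilon^nT_n(u)$. The series converges and can be differentiated termwise for $y<1$. Its first term is the Schwarzschild polynomial [6, 7]

$$R_0=E^2-1+2u-\ell^2u^2+ku^3-4S^2u^4+S^2(J^2-S^2)u^6+2S^4u^7,\tag{2.9}$$

with $k=2\ell^2-2\sigma\ell+2S^2(1-E^2)$. The next term is

$$\frac{T_1}{u^7}=\frac{1+\xi^2}{3}-\sigma\xi+\sigma^2\Big(u-\frac{5u^2}{3}\Big)+\frac43S^2J^2u^5+\frac{S^2}{3}(u^2-4u^3)-S^4\Big(\frac{u^5}{3}-u^6\Big).\tag{2.10}$$

The monomials of $T_n$ have both signs. Nevertheless, every $T_n$ has the following positivity property.

**Lemma 1.** *Let $|S|\le1/2$, $0<E\le1$, $J\ge0$ and $q(\Theta)=\Theta(\Theta-1)(\Theta-2)^2$. For every $n\ge1$:*

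*(i) $T_n$, $\Theta T_n$ and $(\Theta-\frac12)T_n$ are positive on $0<u\le1/2$;*

*(ii) $\tilde q(\Theta)T_n>0$ on $0<u\le1/3$ for every monic divisor $\tilde q$ of $q$.*

*Proof.* Suppose $X$ vanishes at $u=0$ to order greater than $\alpha$, and $(\Theta-\alpha)X>0$. Then $u^{-\alpha}X$ increases from zero, so $X>0$. Since $T_n=O(u^7)$, factors can thus be removed from a positive expression one at a time. Also, $\Theta-\frac12$ is the mean of $\Theta$ and $\Theta-1$. It therefore suffices to treat $\Theta-\frac12$ and $q$ for $n=1$, and $q$ on $u\le1/2$ for $n\ge2$.

For $n=1$ and $u\le1/2$, discarding positive terms gives

$$\begin{aligned}u^{-7}(\Theta-\tfrac12)T_1&\ge\tfrac{13}6+\tfrac{17}6\xi^2-\tfrac{15}2\sigma\xi+\sigma^2\left(\tfrac{15}2u-\tfrac{85}6u^2\right)+S^2\left(\tfrac{17}6u^2-\tfrac{38}3u^3\right)-\tfrac{23}6S^4u^5\\&\ge1.94+\tfrac{17}6\xi^2-\tfrac{15}2\sigma\xi>0.\end{aligned}\tag{2.11}$$

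For $u\le1/3$,

$$\begin{aligned}u^{-7}q(\Theta)T_1\ge{}&(350+1176\xi^2-2016\sigma\xi)+\sigma^2(2016u-5880u^2)\\&+S^2(1176u^2-7680u^3)-4400S^4u^5\\\ge{}&134+0-39-2>0.\end{aligned}$$

For $n\ge2$, put $d_n=a_{n-1}-a_n=(6n-1)a_n/(2n-1)^2$ and $h_n=[h]_n$. Then

$$\begin{aligned}u^{-6n}T_n={}&2a_nu(1+\xi^2)-2b_n\sigma\xi u+S^2J^2u^6[W^2]_n+2u^3(S^2h_n-\sigma^2d_n)\\&-4S^2u^4[Ah]_n-S^4u^6[h^2]_n+2S^4u^7[Ah^2]_n.\end{aligned}$$

Equation (2.3) gives $h_n=a_n[4/(2n-1)^2-3]$ for $n\ge1$. Thus $h_1=1/6$, and for $n\ge2$,

$$b_n\le\tfrac53a_n,\qquad d_n\le\tfrac{11}9a_n,\qquad-3a_n\le h_n\le-\tfrac{23}9a_n.$$

It follows that $[Ah]_n\le a_n+a_{n-1}/6+h_n<0$. Also $[W^2]_n\ge0$.

The series for $\arcsin^2$ and Wallis' inequality $4^n/\binom{2n}n\le\sqrt{\pi(n+1/2)}$ give

$$\frac{[A^2]_n}{a_n}=\frac{1}{n+1}\left[4^n\Big/\binom{2n}{n}\right]^2<\pi.$$

Hence $[(A-1)^2]_n\le1.15\,a_n$. Together with $|h_n|\le3a_n$, this yields $|[h^2]_n|\le17a_n$ and $|[Ah^2]_n|\le38a_n$.

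Let $\omega_j=q(6n+1+j)/q(6n+1)$. Each $\omega_j$, and also $\omega_1^2/\omega_2$, decreases with $n$, factor by factor. The values at $n=2$ give $\omega_2<1.89$, $\omega_5<4.16$, $\omega_6<5.24$ and $\omega_1^2/\omega_2<1.03$. For $u\le1/2$ we conclude that

$$\frac{q(\Theta)T_n}{2a_nq(6n+1)u^{6n+1}}\ge1+\omega_2\xi^2-\frac56\omega_1\xi-\frac{38\omega_2}{144}-\frac{17\omega_5+38\omega_6}{1024}>1-0.18-0.50-0.27>0.\quad\square$$

The function $R$ is quadratic in $E$, has a positive leading coefficient, and is negative at $E=SwJ$. Hence $\partial_ER>0$ at its larger root. Lemma 1 then shows that, for $|S|\le1/2$, $V_{\rm eff}$ decreases strictly with $\zeta$ wherever $0<V_{\rm eff}\le1$.

The next lemma locates periastra and marginally stable orbits.

**Lemma 2.** *Let $|S|\le1/2$, $0<E<1$ and $J\ge0$. If $R=0$ and $R'\le0$ at an exterior point, then $\ell>3$, and $u<1/3$ and $y<1/2$ at that point. For such $E$ and $J$, the function $uR'''$ is positive and increasing on the exterior part of $(0,1/3]$.*

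*Proof.* At the given point, $\Theta R=(\Theta-\frac12)R\le0$. With $x=\ell u$, Eq. (2.9) gives

$$u^{-1}(\Theta-\tfrac12)R_0\ge1+\Big(5-\frac3{2u}\Big)x^2-5\sigma ux-\frac72u^3-\frac{11}{32}u^5.\tag{2.12}$$

On $[1/3,1/2]$ we have $u^3/(10u-3)\le1/9$. Minimizing over $x$ bounds the right side below by $1-\frac{25}{72}-\frac7{16}-\frac{11}{1024}>0$. By Lemma 1(i), the point must have $u<1/3$.

If $|\ell|\le3$, then

$$\frac{\Theta R_0}{2u}\ge1-\ell^2u(1-3u)-\frac32|\ell|u^2-0.7u^2\ge1-9u+21.8u^2>0,$$

which is again impossible. Since $\ell\ge-1/2$, we obtain $\ell>3$. In particular, $J>5/2$ and $k>15$.

If $y\ge1/2$, then $\epsilon<\pi^6$ forces $u>0.28$. Equations (2.11) and (2.12) give

$$u^{-1}(\Theta-\tfrac12)R\ge1.83-0.36x^2-5\sigma ux+\tfrac{17}{12}\xi^2-\tfrac{15}4\sigma\xi.$$

For $\sigma\ge0$ we have $0<x\le\xi$, and the right side is at least $1.83-2.71\xi+1.05\xi^2>0$. For $\sigma<0$ it is positive because $0<x\le\xi+1/6$. Hence $y<1/2$.

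Finally, $R_0'''\ge6k-96S^2u>0$ and $(uR_0''')'\ge6k-192S^2u>0$. The terms $T_n$ have the same signs by Lemma 1(ii), because $\Theta(uT_n''')=u^{-2}q(\Theta)T_n$. $\square$

Thus $R$ has at most three zeros in this interval, counted with multiplicity. Since $R(0)<0$, given values of $E,J,S,\zeta$ admit at most one bound orbit.

## III. CIRCULAR ORBITS

### A. The ISCO

Following Ref. [11], we define the ISCO by $V_{\rm eff}=E$ and $V_{\rm eff}'=V_{\rm eff}''=0$, among orbits with $0<E<1$. Equivalently, $R$ has a triple zero $u_*$ with $\mathcal E>0$.

**Theorem 1.** *For $|S|\le M/2$ and every allowed $\zeta$, there is exactly one ISCO. Its radius, energy and angular momentum increase strictly with $\zeta$.*

*Proof.* Lemma 2 applies at $u_*$. By Lemma 1, $\Theta(\Theta-2)R_0\le0$ there. This gives $45u_*^2<2+8u_*^3$, so $u_*<0.22$. On $(0,u_*]$ we then have $y<u/2<0.11$, and consequently

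$$\begin{gathered}f>1-2.04u,\qquad\Theta f>-2.3u,\qquad\Theta(\Theta+2)f\le-6u,\qquad W<1.08,\qquad\Theta W<0.49,\\2-2.2u<(\Theta+2)C\le2,\qquad0\le-\Theta(\Theta+2)C=24y/C+9y^2/C^3<13.4u.\end{gathered}\tag{3.1}$$

Define

$$F_0=\tfrac12\partial_ER=D(\mathcal E+SCfu^2\mathcal L),\qquad F_1=-\tfrac12\partial_JR=D(Sw\mathcal E+fu^2\mathcal L).$$

At $u_*$, the mass shell gives $0<fu^2\mathcal L<u\sqrt f\,\mathcal E<0.165\,\mathcal E$, and $|Sw|<0.006$. Hence $F_0>0$ and $F_1/F_0<1/5$ there.

For $0\le\lambda\le1/5$, put $H_\lambda=F_1-\lambda F_0$. From Eq. (2.8), $H_\lambda=-\lambda E+Ju^2\Psi$, where

$$\Psi=f-\nu(C-3u)+\frac{\lambda S\sigma}J(1-y)f-S^2u^4W^2,\qquad\nu=\frac\sigma J+\lambda S.$$

Since $J>3+\sigma$, we have $-0.3<\nu<1/4$ and $0\le\lambda S\sigma/J\le1/50$.

Apply $\Theta+2$ to $\Psi$ and use Eq. (3.1). The first two terms contribute more than $0.44$, and the last two more than $-0.02$.

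Now apply $\Theta(\Theta+2)$. The first two terms contribute less than $-6u+22.4u/4<0$. The last two are nonpositive, because $W$ has nonnegative coefficients and

$$\Theta(\Theta+2)[(1-y)f]=(1-y)\Theta(\Theta+2)f-y(12\Theta f+48f)<0.$$

We have shown that on $(0,u_*]$,

$$\Theta H_\lambda>0,\qquad\Theta(\Theta-2)H_\lambda<0.\tag{3.2}$$

Integrating these inequalities at $\lambda=0$ gives $F_1>0$ and $\Theta F_1<2F_1$.

Let $B=\frac12\partial_\epsilon R$. Let $\rho_0,\rho_1,\rho$ be the values of $\Theta\ln F_0$, $\Theta\ln F_1$, $\Theta\ln B$ at $u_*$. Equation (3.2) with $\lambda=F_1(u_*)/F_0(u_*)$, together with Lemma 1, gives

$$\rho_0<\rho_1<2<\rho.$$

The Jacobian of $(R,R',R'')$ with respect to $(u,E,J)$ is a nonzero multiple of $R'''F_0F_1(\rho_1-\rho_0)$. Every solution therefore depends smoothly on $(S,\epsilon)$.

Denote $d/d\epsilon$ by a dot and put $N=B+F_0\dot E-F_1\dot J$. Differentiating the ISCO conditions gives $N=N'=0$ and $R'''\dot u_*=-2N''$ at $u_*$. The first two equations yield

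$$F_0\dot E=B\,\frac{\rho-\rho_1}{\rho_1-\rho_0}>0,\qquad F_1\dot J=B\,\frac{\rho-\rho_0}{\rho_1-\rho_0}>F_0\dot E.$$

Thus $\lambda=\dot E/\dot J$ lies in $(0,1/5)$, and $N=B-\dot JH_\lambda$. By Lemma 1 and Eq. (3.2), $u_*^2N''=\Theta(\Theta-2)N>0$. Hence $\dot u_*<0$.

It remains to count solutions. Over $|S|\le1/2$ and $0\le\epsilon\le\epsilon_1<\pi^6$, they form a compact set, for the following reasons.

- The equation $R=0$ bounds $Ju_*$.
- If $u_*\to0$, then $R=0$ and $E<1$ would force $Ju_*\to0$, whereas $\Theta(\Theta-2)R=0$ would force $(Ju_*)^2\to1/3$.
- The equation $(\Theta-1)(\Theta-2)R=0$ gives $1-E^2\ge ku_*^3-3u_*^4$.
- Equation (2.4) and $\mathcal E\ge\sqrt f$ give $E>0.7$.

Since the Jacobian never vanishes, the number of solutions is constant on this parameter rectangle. At $S=\epsilon=0$ the only solution is $r=6$. $\square$

### B. Timelike condition

The velocity (2.6) can become spacelike, and Ref. [11] checked this numerically at the ISCO. For $|S|\le1/2$, Lemma 2 excludes the problem at the ISCO and along every bound orbit.

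Indeed, $u<1/3$ and $y<1/2$ imply $A<1.111$, $W<1.43$ and $f>1/4$. Put $\Lambda_a=1+S^2K_a$. Then $\Lambda_0\le\Lambda_1\le1\le\Lambda_2$, and since $fu^2\le1/27$,

$$\Lambda_2-\Lambda_0<\tfrac1{108}\left(4.45+\tfrac98+\tfrac32\right)<0.066.$$

In the orthonormal frame, $E=\sqrt f\,p^0+Su^2Wp^2$ with $|S|u^2W<0.08$. Hence $0<p^0<1/0.42$. The squared speed measured by static observers is at most

$$\frac{\Lambda_2^2}{\Lambda_0^2}\left[1-\frac1{(p^0)^2}\right]<\frac{1-0.42^2}{0.934^2}<0.95.$$

## IV. TRAJECTORIES

### A. Dependence on the quantum parameter

The apsidal angle, swept from one periastron to the next, is

$$\Phi=2\int_{u_a}^{u_p}\frac{g\,du}{\sqrt R}.$$

We compare orbits at equal $E$, $J$ and $S$. This is the comparison made in Ref. [11], where $L=J-S$ is held fixed.

**Theorem 2.** *Fix $E$, $J$ and $|S|\le M/2$. If the orbit is bound for two values of $\zeta$, it is bound for all intermediate values. On this interval the periastron $r_p$ decreases strictly, the apastron $r_a$ increases strictly, and*

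$$\frac{d\ln\Phi}{d(\zeta^4)}>\frac{M^2}{3r_p^6}.\tag{4.1}$$

*In particular, if the orbit is bound in the Schwarzschild spacetime with periastron $r_{p0}$, and is also bound at $\zeta>0$, then*

$$\Phi(\zeta)>\Phi(0)\exp\left(\frac{\zeta^4M^2}{3r_{p0}^6}\right).\tag{4.2}$$

*Proof.* **Step 1: persistence.** Let the orbit be bound at $\epsilon_0<\epsilon_1$. Let $u_m$ maximize $R(\cdot\,;\epsilon_0)$ between its turning points, and let $u_1=u_p(\epsilon_1)$.

The function $R'(\cdot\,;\epsilon_0)$ is convex and positive at $u=0$, so $u_m$ is its first zero. By Lemma 1, $R'(u_1;\epsilon_0)<R'(u_1;\epsilon_1)<0$, so $u_m<u_1$.

For $\epsilon_0\le\epsilon<\epsilon_1$, Lemma 1 shows that $R$ has the signs $-,+,-$ at $0,u_m,u_1$. The two resulting zeros are simple because $R'''>0$. Hence the orbit is bound.

**Step 2: properties of $g$.** We claim that on $(0,u_p]$,

$$g>0,\qquad\Theta g\ge0,\qquad\Theta^2g\ge0,\qquad\partial_\epsilon\ln g>\tfrac25u^6.\tag{4.3}$$

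The first three properties are preserved under products. Write

$$g=(1+S^2K_2)\,(JC^{-1/2}-\sigma C^{1/2})\,e^{Z},\qquad Z=-\tfrac12\ln C-\ln D.$$

The first factor has nonnegative Taylor coefficients in $u$. So does the second, because $J>|\sigma|$ and $|\binom{1/4}n|\le|\binom{-1/4}n|$.

For the third factor, use $h_n\ge-3b_n\ge-3/(2n)$ and $S^2u^3/D<1/100$. For $j=1,2$,

$$\Theta^jZ\ge\sum_{n\ge1}y^n\left[\frac{(6n)^j}{4n}-\frac{3(6n+3)^j}{200n}\right]\ge0.$$

So $e^Z$ also has the first three properties. Finally, $\partial_yh\ge-3/(2C)$ and $J>5/2$ give

$$u^{-6}\partial_\epsilon\ln g\ge\frac{J}{2C^2(J-\sigma C)}-\frac3{200C}>\frac1{C^2}\left(\frac5{12}-\frac3{200}\right)>\frac25.$$

**Step 3: a regular form of $\Phi$.** Put $u(s)=u_a+s(u_p-u_a)$ and $R=(u-u_a)(u_p-u)Q$. Then

$$\Phi=2\int_0^1gQ^{-1/2}\,d\mu,\qquad d\mu=\frac{ds}{\sqrt{s(1-s)}}.\tag{4.4}$$

The factor $-Q$ is the second divided difference of $R$ at $u_a,u_p,u(s)$. The Hermite-Genocchi formula [13] expresses it as

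$$Q(s)=-\tfrac12\big\langle R''(u(\eta))\big\rangle,\qquad\eta=t_2+st_3.\tag{4.5}$$

The brackets denote the uniform average over the simplex $t_i\ge0$, $t_1+t_2+t_3=1$. In particular, $\langle\eta\rangle=(1+s)/3$.

Since $R'''>0$, the positive function $Q$ decreases with $s$. The turning points move according to

$$\dot u_p=\frac{\partial_\epsilon R(u_p)}{(u_p-u_a)Q(1)}>0,\qquad\dot u_a=-\frac{\partial_\epsilon R(u_a)}{(u_p-u_a)Q(0)}<0.$$

This proves the statements about $r_p$ and $r_a$. By Lemma 1(ii), $\partial_\epsilon R/u$ is increasing. Therefore

$$\dot u_p/u_p\ge|\dot u_a|/u_a.\tag{4.6}$$

**Step 4: the periastron dominates.** Regard Eqs. (4.4) and (4.5) as defining a function of three independent variables $\epsilon,u_a,u_p$. Denote its partial derivatives by $\Phi_\epsilon,\Phi_a,\Phi_p$. Then

$$\Phi_p=2\int_0^1\left[sg'Q^{-1/2}+\tfrac14gQ^{-3/2}\langle\eta R'''\rangle\right]d\mu,$$

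and $\Phi_a$ is the same expression with the weights $s,\eta$ replaced by $1-s,1-\eta$. Both are positive.

Let $Y=uR'''$, which is increasing by Lemma 2. Since $u_a\le u\le u_p$,

$$u_p\Phi_p-u_a\Phi_a\ge2\int_0^1\left[(2s-1)(\Theta g)Q^{-1/2}+\tfrac14gQ^{-3/2}\langle(2\eta-1)Y\rangle\right]d\mu.$$

Chebyshev's inequality states that two nondecreasing functions of one variable have nonnegative covariance. It gives $\langle(2\eta-1)Y\rangle\ge\frac13(2s-1)\langle Y\rangle$. Hence

$$u_p\Phi_p-u_a\Phi_a\ge2\int_0^1(2s-1)\left[(\Theta g)Q^{-1/2}+\tfrac1{12}gQ^{-3/2}\langle Y\rangle\right]d\mu\ge0.$$

The last inequality holds because the bracket is nondecreasing in $s$ and $\mu$ is symmetric about $s=1/2$. Combining this with Eq. (4.6), we obtain $\Phi_p\dot u_p+\Phi_a\dot u_a\ge0$.

**Step 5: the lower bound.** Lemma 1(ii) gives $\partial_\epsilon R''>0$. Using Eq. (4.3) and $u(s)\ge su_p$,

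$$\dot\Phi\ge\Phi_\epsilon=2\int_0^1\frac g{\sqrt Q}\left[\partial_\epsilon\ln g+\frac{\langle\partial_\epsilon R''\rangle}{4Q}\right]d\mu>\frac45u_p^6\int_0^1\frac{s^6g}{\sqrt Q}\,d\mu.$$

The mean of $s^6$ with respect to $\mu/\pi$ is $231/1024$, and $g/\sqrt Q$ is increasing. A second use of Chebyshev's inequality gives $\dot\Phi>\frac25\cdot\frac{231}{1024}u_p^6\Phi$. Since $\epsilon=4\zeta^4$, Eq. (4.1) follows. Integrating it with $r_p\le r_{p0}$ gives Eq. (4.2). $\square$

### B. Size of the deviation

For wide orbits, set $p_s=\ell^2$ and $E^2=1-(1-e^2)/p_s$. Let $p_s\to\infty$ at fixed $S$, $\zeta$ and $0<e<1$.

In the variable $z=p_su$, the function $p_sR$ tends to $e^2-(z-1)^2$, and $g/\ell$ tends to 1. Their quantum corrections are $\epsilon z^7/(3p_s^6)$ and $\epsilon z^6/(2p_s^6)$, with relative errors $O(p_s^{-1/2})$.

Put $z=1+e\cos\psi$. To first order, adding $X(z)$ to $e^2-(z-1)^2$ changes $\Phi$ by $\partial_{e^2}\oint X\,d\psi=\frac12\oint X_{zz}\sin^2\psi\,d\psi$. The total change is thus $\epsilon p_s^{-6}\oint(\frac12z^6+7z^5\sin^2\psi)\,d\psi$. Restoring $M$,

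$$\Phi(\zeta)-\Phi(0)=\frac{\pi\zeta^4M^2}{p_s^6}\left[32+100e^2+40e^4+\frac54e^6+O\big(\sqrt{M/p_s}\,\big)\right].\tag{4.7}$$

This accounts for the near coincidence of the wide orbits plotted in Ref. [11]. It also shows that Eq. (4.2) has the optimal order. Since $r_p\simeq p_s/(1+e)$, taking $e\to1$ shows that the constant $1/3$ cannot be raised above $1.36$.

In the strong field the deviation has no upper bound.

**Proposition 3.** *Let $|S|\le M/2$, $\zeta>0$ and $E=0.99$. There is a value $J_c$ such that the orbit is bound in both spacetimes for $J_c<J\le6M$, and $\Phi(\zeta)-\Phi(0)\to\infty$ as $J\downarrow J_c$. For $J$ slightly below $J_c$, the particle is bound in the Schwarzschild spacetime but has no inner turning point outside BH-III.*

*Proof.* For $0\le J\le6$, Eq. (2.9) gives $R>R_0>0$ at $u=1/50$. For $J=6$, Eq. (2.5) gives $R(1/5)<1.04-1.29<0$, so the orbit is bound. By Lemma 2, it is not bound for $J=2$.

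Decrease $J$ from 6 to the first value $J_c$ at which the orbit ceases to be bound. The periastra stay in the compact set $\mathcal K=\{1/50\le u\le1/3,\ y\le1/2\}$. Their limit $u_c$ must be a multiple zero. It is exactly double, since $u_a$ is another zero. Hence $\Phi(\zeta)\to\infty$.

On the other hand, $R_0<R=0$ at each periastron and at $u_c$. The Schwarzschild orbit therefore stays bound, with finite $\Phi(0)$, down to and slightly below $J_c$.

On $\mathcal K$ we have $-\partial_JR/(2u^2)\ge J(f-S^2u^4W^2)-|\sigma|>0$. Lowering $J$ slightly below $J_c$ thus makes $R>0$ on $\mathcal K$. By Lemma 2, no inner turning point lies elsewhere. $\square$

### C. Reversal at larger spin

Some restriction on $S$ is necessary in Theorem 2. Take $S=\sqrt3/2$. Let $\beta\in(0.75,0.755)$ be the positive root of $38\beta^2+18\beta-35=0$, and set

$$\gamma=(1-\beta^2)^{-1/2},\qquad E_0=\frac{\gamma(6+\beta)}{6\sqrt3},\qquad J_0=\frac{\gamma(1+6\beta)}2.$$

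Then $0.98<E_0<1$ and $3.2<\ell<3.4$. Substitution in Eqs. (2.9) and (2.10) at $u=1/3$ gives

$$R_0=0,\qquad\Theta R_0=-\frac{35\gamma^2}{1944}(38\beta^2+18\beta-35)=0,\qquad\frac{T_1}{u^7}=\frac{35\gamma^2}{1944}(16-21\beta-2\beta^2)<0.$$

Moreover, $R_0''(1/3)\ge2\ell^2-4\sigma\ell-4>0$, and $R_0'''>0$ on $(0,1/3]$. These data describe a Schwarzschild separatrix orbit that approaches $r=3M$.

Fix a sufficiently small $\zeta>0$. Then $R(1/3)<0$, so the quantum correction *raises* the barrier. The BH-III orbit is bound, with finite $\Phi$ and $r_p>3M$.

Now let $E\uparrow E_0$ at $J=J_0$. The Schwarzschild orbit is bound, with $r_p\to3M$ and $\Phi(0)\to\infty$. For $E$ close to $E_0$ we therefore have $\Phi(\zeta)<\Phi(0)$ and $r_p(\zeta)>r_p(0)$. Both inequalities are opposite to those of Theorem 2.

### D. Comparison with the other models

One may ask whether different masses, spins or charges allow another model to reproduce a BH-III trajectory. They do not.

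**Proposition 4.** *Let $\zeta>0$ and let $S$ be arbitrary. Consider an arc of an equatorial trajectory around BH-III along which both $r$ and $\phi$ vary. It is not an arc of any equatorial spinning-particle trajectory around the Schwarzschild BH, BH-I or BH-II, whatever their parameters.*

*Proof.* The other three metrics have the form (2.1), with $f$ and $C$ algebraic in $r$ [1]. By Eqs. (2.4)–(2.7), their trajectories have $(du/d\phi)^2$ algebraic in $u$.

For BH-III, $R/g^2$ is a rational function of $A$ whose coefficients are algebraic in $u$. If $S=0$, it has degree one in $A$. If $S\ne0$, then $R$, $D$ and $1+S^2K_2$ have degrees $3$, $1$ and $1$, so $R/g^2$ grows like $A^3$. In either case it is nonconstant in $A$.

Agreement on an interval of $u$ would therefore make $A$ algebraic. This contradicts the transcendence of the function $\arcsin$. $\square$

## V. SUMMARY

We have determined how the quantum parameter of BH-III acts on equatorial spinning particles, without expanding the equations of motion in the spin or truncating them in $\zeta$. For $|S|\le M/2$, the radial function admits a series in $\zeta^4$ whose quantum terms are all positive and convex in the relevant region. From this we proved that the ISCO is unique and that its radius, energy and angular momentum increase with $\zeta$. All bound orbits in this spin range are timelike.

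Every bound orbit widens and precesses more as $\zeta$ increases, with the explicit bound (4.2). The near agreement with Schwarzschild trajectories reported in Ref. [11] is described by the weak-field law (4.7), but it is not uniform. For every $\zeta>0$, some orbits differ by arbitrarily many revolutions per radial cycle, and others change from bound to plunging. Proposition 4 extends the distinction from BH-I and BH-II to all nonradial, noncircular initial data.

The monotonic trend fails at $S=\sqrt3M/2$. The largest symmetric spin range in which Theorem 2 holds thus has its endpoint between $M/2$ and $\sqrt3M/2$; we have not determined its exact value. Our results concern the pole-dipole model with the spin normal to the orbital plane, and stability refers to radial perturbations. Tilted spins, radiation reaction and detectability at finite precision remain to be studied.
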